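\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
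\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fr}{\mathrm{fr}}

\title[Orthogonal Sheaves and Affine $E_8$]{K-theoretic Donaldson-Thomas Invariants of Orthogonal Sheaves and the Basic Representation of Affine $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $K$-theoretic generalized Donaldson-Thomas invariants of zero-dimensional orthogonal sheaves on $\bC^4$, with arbitrary tautological insertions. We prove an integrality theorem, which produces BPS invariants indexed by the root lattice of $E_{r+1}$ for every $r$.

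Our main result computes the one-point function of the tautological bundle in the presence of eight flavors. It is the character of the basic representation of affine $E_8$ tensored with the functions on the arc space of $\bC^4$. Equivalently, the BPS invariants refine the level one root multiplicities of the hyperbolic Kac-Moody algebra $E_{10}$. As an application, we derive the elliptic genus of one E-string from $\mathrm{Sp}(1)$ instanton counting, to all instanton orders.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Virtual structure sheaves refine enumerative invariants from numbers to characters. For Hilbert schemes of points on $\bC^3$ and $\bC^4$ these characters were computed by Okounkov \cite{Oko} and by Kool-Rennemo \cite{KR}, confirming conjectures of Nekrasov. Both computations take place on fine moduli spaces.

When strictly semistable objects are present, even the definition needs an idea. On Calabi-Yau threefolds, Kiem-Savvas \cite{KiemSavvas} defined $K$-theoretic generalized Donaldson-Thomas invariants by gluing the homology sheaves of local Koszul complexes on a Kirwan blowup. On Calabi-Yau fourfolds there is a definition by auxiliary framings \cite{BKLT}. One would like to know what such invariants contain that the stable theory does not.

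Orthogonal sheaves are an extreme case. A sheaf of length $n$ on $\bC^4$ with a nondegenerate symmetric form is given by four commuting symmetric $n\times n$ matrices. The moduli stack $\mM_n$ is a quotient by $O(n)$, which has no character of infinite order, so no choice of linearization removes the strictly semistable points. This stack describes D0-branes on an O8-plane. According to Ho\v{r}ava-Witten \cite{HW}, that plane with eight D8-branes becomes a boundary of M-theory, carrying $E_8$ gauge fields, and the end of a membrane on it carries the basic representation of affine $E_8$. Nothing exceptional is visible in the definition of $\mM_n$.

\begin{question*}
Do the $K$-theoretic generalized Donaldson-Thomas invariants of $\mM_n$ produce the basic representation of affine $E_8$? What happens with more than eight D8-branes?
\end{question*}

We answer the first question positively, and find that it is the first case of the second.

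Let $T$ be the torus $t_1t_2t_3t_4=1$ and put $\Pi=\prod_{a=1}^4(1-t_a)$. The virtual structure sheaf of $\mM_n$ is represented by a spinor complex. As in \cite{KiemSavvas} we work with its homology sheaves, but we push them forward directly from the Artin stack. This assigns to every representation $F$ of $O(n)$ a rational function $Z_n(F)$ on $T$ (cf.\ Definition~\ref{def:Z}). Let $V$ be the standard representation and put
\[
\Phi_r(V)=\prod_{f=1}^r\ \sum_{k}(-1)^k\,y_f^{\,k-\frac12\rk V}\,\Lambda^kV .
\]
The $r$ factors are called flavors, and correspond to D8-branes. As $r$ varies, the coefficients of $\Phi_r(V)$ span all tautological insertions. Define BPS invariants $P_\alpha$ by
\begin{equation}\label{eq:BPS}
\sum_{n\ge0}q^nZ_n(\Phi_r(V))
=\Exp\Big(-\frac1\Pi\sum_{\alpha}P_\alpha\;q^n\prod_f y_f^{\,k_f-n/2}\Big),
\end{equation}
where $\alpha=(n;k_1,\dots,k_r)$ and $n\geq1$. Only vectors with $\sum k_f$ even occur. We give the lattice of such vectors the quadratic form
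\[
\alpha^2=2n^2-\sum_f k_f(n-k_f).
\]
For $r\ge3$ this is the root lattice of $E_{r+1}$, with simple roots $(1;0)$, $(0;\varepsilon_1+\varepsilon_2)$ and $(0;\varepsilon_{f+1}-\varepsilon_f)$. For $r=9$, the integer $k_9$ is the level of $\alpha$ with respect to the affine algebra $E_9\subset E_{10}$. Our results are as follows.

\begin{thm*}
For every $r$ and $\alpha$, the invariant $P_\alpha$ is a virtual character of $SL_4$ (cf.\ Theorem~\ref{thm:int}). If $r=9$ and $\alpha$ has level $k_9\in\{0,1\}$, then $P_\alpha$ is the coefficient of $x^{1-\alpha^2/2}$ in
\begin{equation}\label{eq:c}
\prod_{j\ge1}\frac{1}{(1-x^j)^8\,(1-t_1x^j)(1-t_2x^j)(1-t_3x^j)(1-t_4x^j)}
\end{equation}
(cf.\ Proposition~\ref{prop:zero} and Theorem~\ref{thm:main}).
\end{thm*}

Thus at these levels $P_\alpha$ is nonzero exactly when $\alpha$ is a root of $E_{10}$. Deleting the factors involving $t_a$ from \eqref{eq:c} gives the root multiplicities \cite{KMW}.

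The main content is level one, which has the following equivalent form. Put
\begin{equation}\label{eq:ZG}
\sZ=\sum_nq^nZ_n(\Phi_8(V)),\qquad
\sG=\frac1{\sZ}\sum_nq^nZ_n(\Phi_8(V)\cdot V),
\end{equation}
and $\bv=\sum_{f=1}^8(y_f+y_f^{-1})$. Then
\begin{equation}\label{eq:main}
\frac{\bv}{\Pi}+\sG=
\frac{\sum_{w\in \Gamma+\varepsilon_1}q^{\,w\cdot w-1}y^w}{\prod_{j\ge1}(1-q^{2j})^8}
\cdot\prod_{a=1}^4\prod_{j\ge0}\frac1{1-t_aq^{2j}} .
\end{equation}
Here $\Gamma$ is the $E_8$ lattice, so $\Gamma+\varepsilon_1$ consists of the vectors in $\bZ^8\cup(\bZ+\frac12)^8$ with odd coordinate sum. The first factor is $y_1$ times the Frenkel-Kac character \cite{FK} of the basic representation, with loop variable $q^2$ and with $y_1$ replaced by $q^2y_1$. The second is the character of the functions on arcs in $\bC^4$.

The closest earlier work is that of Hwang-Kim-Kim-Park \cite[\S3.4]{HKKP}. From residue computations with $n\le4$ they predicted the level zero formula, that is, the series $\sZ$, up to a term independent of $y$ which depends on the treatment of poles at infinity. We include level zero because it follows in a few lines from our setup. At that level the $P_\alpha$ have bounded degree in $t$. At level one the degree is unbounded, so the usual rigidity argument does not apply. We have not found \eqref{eq:main} in the literature, even as a conjecture. It implies a relation between instantons and the E-string which was tested at low orders in \cite{KKLPV} (cf.\ Corollary~\ref{cor:E}).

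To restore rigidity we frame the sheaves along a plane $\bC^2\subset\bC^4$. We prove that the framed series, divided by an explicit factor, is bounded in one limit of $T$. Expanding in the framing parameter then recovers $\sG$, multiplied by an integral over Hilbert schemes of $\bC^2$ which cancels its growth. The theta function of $E_8$ arises from a single Jordan block whose size tends to infinity.

Several ideas are borrowed. Combining factorization with rigidity is the method of \cite{Oko,KR}. Our sum over nilpotent orbits is analogous to the formulas of Hua \cite{Hua} and Kazhdan-Okounkov \cite{KO}. The use of a framing as a probe, and the recursion in the Appendix, are modeled on Nekrasov's $qq$-characters \cite{Nek}.

We do not determine $P_\alpha$ at higher levels, and we do not prove that it is invariant under the full Weyl group of $E_{r+1}$ (cf.\ Question~\ref{q:W}). Our statements are identities of characters. We do not construct an action of the Lie algebra.

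\subsection*{Layout of the paper}
In \S2 we define the invariants, and in \S3 we prove integrality. In \S4 we write them as sums over partitions and treat level zero. \S5 studies two limits of the framed theory. In \S6 we prove \eqref{eq:main} and give the application. The Appendix contains two computations on $\bC^2$.

\subsection*{Notation and conventions}
We work over $\bC$ and identify representations with their characters. Odd vectors count with a minus sign. The integral $\int_G$ is taken over a maximal compact subgroup, with total mass one.

For a virtual character $A=\sum n_ww$ we put $\Exp(A)=\prod(1-w)^{-n_w}$. Eigenvalues of a group element count as monomials $w$. As rational functions,
\begin{equation}\label{eq:flip}
\Exp(A)=(-1)^{\rk A}(\det A)^{-1}\Exp(A^*),
\end{equation}
and we call the use of this identity \emph{flipping} $A$. On power series in $q$ without constant term, $\Exp=\exp\sum_d\psi^d/d$, where $\psi^d$ raises all variables to the $d$-th power. Its inverse is $\Log$. We write $(a;x)=\prod_{j\ge0}(1-ax^j)$ and
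\begin{gather*}
s=t_1+t_2,\qquad p=t_1t_2,\qquad u=t_3,\qquad e=t_1+t_2+t_3,\\
\kappa=t_4^{-1},\qquad M=(1-t_1)(1-t_2),\qquad M^*=M/p.
\end{gather*}
On $T$ we have $\kappa=pu$. Expansions in $u$ are taken with $t_1,t_2$ fixed.

\section{Virtual Structure Sheaves for Orthogonal Sheaves}

\subsection{Characters}
Our modules have infinite-dimensional weight spaces, so we first say what their characters are. Let a torus act on a polynomial ring $S$, whose variables are eigenvectors with nontrivial weights $w_j$. For a finitely generated equivariant $\bZ/2$-graded module $H$, put
\[
\chi(H)=\frac{\sum_i(-1)^i\Tor_i^S(H,\bC)}{\prod_j(1-w_j)} .
\]
By the Koszul resolution, $\chi(H)$ does not change if we adjoin to $S$ further commuting operators on $H$ of nontrivial weight. It is additive, multiplicative and compatible with Schur functors, as one checks on free modules.

\subsection{The spinor complex}
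Let $\fp=\Sym^2V$ and $\fg=\Lambda^2V$ be the spaces of symmetric and skew-symmetric $n\times n$ matrices. Then
\[
\mM_n=\big[\{(B_1,\dots,B_4)\in\fp^4:[B_a,B_b]=0\}\big/O(n)\big].
\]
The entries of $B_a$ have weight $t_a$. For $i=1,2,3$, let $\theta_i$ be a skew-symmetric matrix of odd variables of weight $t_it_4$. Write $\langle X,X'\rangle=\sum_{j<k}X_{jk}X'_{jk}$. On
\[
\kK_n=\bC[\fp^4]\otimes\Lambda[\theta_1,\theta_2,\theta_3]
\]
consider the odd derivation $\delta$ with $\delta B_a=0$ and $\delta\theta_i=[B_4,B_i]$, and the odd element
\[
\omega=\langle\theta_1,[B_2,B_3]\rangle+\langle\theta_2,[B_3,B_1]\rangle+\langle\theta_3,[B_1,B_2]\rangle .
\]
The Jacobi identity gives $\delta\omega=0$. Hence $D=\delta+\omega$ is a differential, and it commutes with $O(n)\times T$. It is Clifford multiplication by the isotropic section $([B_a,B_b])$ of $\fg\otimes\Lambda^2\bC^4$. This is the spinor description of the virtual structure sheaf of Oh-Thomas \cite{OT}; see \cite{KR,Kuhn}. We only use the explicit complex.

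For a finite-dimensional representation $F$ of $O(n)$, put
\[
\hH_n(F)=H(\kK_n\otimes F,D)^{O(n)} .
\]

\begin{lem}\label{lem:finite}
$\hH_n(F)$ is finitely generated over $\bC[\tr B_a^k:a\le4,\ k\le n]$.
\end{lem}

\begin{proof}
Let $\partial_i$ be the matrix of derivatives with respect to the entries of $\theta_i$. The anticommutators of $D$ with the entries of $\theta_i$ and $\partial_i$ are the entries of the six matrices $[B_a,B_b]$. These therefore annihilate the homology, and $\hH_n(F)$ is finitely generated over the invariants of the commuting scheme. The invariants are generated by traces of words in the $B_a$ \cite{Pro}. They all vanish if the $B_a$ commute and are nilpotent. Since the ring of invariants is positively graded by degree, it is finite over the stated ring.
\end{proof}

\begin{defi}\label{def:Z}
The \emph{$K$-theoretic generalized Donaldson-Thomas invariant} of $\mM_n$ with insertion $F$ is
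\[
Z_n(F)=(-1)^n\,t_4^{-\binom n2}\,\chi(\hH_n(F)).
\]
We extend it linearly in $F$.
\end{defi}

The power of $t_4$ is the usual symmetrizing twist, since the product of the weights of the odd variables is $t_4^{n(n-1)}$. The element $-1\in O(n)$ acts trivially on $\kK_n$, so insertions of odd degree in $V$ give zero.

\begin{lem}\label{lem:molien}
For independent variables $t_1,\dots,t_4$, the power series
\[
I_n(F)=\int_{O(n)}F\cdot\Exp\big((e+t_4)\Sym^2V-t_4e\,\Lambda^2V\big)
\]
is a rational function. Its denominator is a product of factors $1-t_4^k$ and $1-w$, with $w$ a nonconstant monomial in $t_1,t_2,t_3$. Its restriction to $T$ is $\chi(\hH_n(F))$.
\end{lem}

\begin{proof}
The differential $\delta$ is equivariant for $(\bC^*)^4$, so $I_n(F)$ is the character of $H(\kK_n\otimes F,\delta)^{O(n)}$. This module is supported where $B_4$ commutes with $B_1,B_2,B_3$. If $B_4$ is also nilpotent, every word containing $B_4$ has trace zero. As in Lemma~\ref{lem:finite}, the module is therefore finite over the ring generated by the $\tr B_4^k$ and finitely many traces of words in $B_1,B_2,B_3$. This gives the denominator.

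These generators have nontrivial weights on $T$. The operators $\delta$ and $\omega$ change the degree in $\theta$ by $-1$ and $+1$, and this degree is bounded. So there is a convergent spectral sequence from the homology of $\delta$ to that of $D$. It is linear over the generators and preserves $\chi$.
\end{proof}

\begin{lem}\label{lem:sym}
$Z_n(F)$ is symmetric in $t_1,\dots,t_4$.
\end{lem}

\begin{proof}
Symmetry in $t_1,t_2,t_3$ follows from Lemma~\ref{lem:molien}. Put
\[
B'=(-B_1,B_2,B_4,B_3),\qquad
\theta'=(\partial_2,\partial_1,\theta_3),\qquad
\partial'=(\theta_2,\theta_1,\partial_3).
\]
The operators $\theta',\partial'$ satisfy the same Clifford relations as $\theta,\partial$. Comparing the six terms, the differential formed from $B',\theta',\partial'$ is $-D$. The vector annihilated by $\partial'$ is the product of the entries of $\theta_1$ and $\theta_2$ above the diagonal. It is even and $O(n)$-invariant, of weight $(t_4/t_3)^{\binom n2}$. Hence $t_4^{-\binom n2}\chi(\hH_n(F))$ is invariant under $t_3\leftrightarrow t_4$.
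\end{proof}

\section{Integrality}

In this section we prove the first assertion of the main theorem.

\begin{thm}\label{thm:int}
For every $r$, the invariants $P_\alpha$ of \eqref{eq:BPS} are symmetric Laurent polynomials on $T$ with integer coefficients.
\end{thm}

We factorize along the fourth coordinate only, where there are no signs to choose, and then use Lemma~\ref{lem:sym}. Let $\mathsf R$ be the ring obtained from $\bQ[T][y_f^{\pm1/2}]$ by inverting all $1-t_i^k$ with $i\le3$ and $k\ge1$. It is preserved by the $\psi^d$.

\subsection{Factorization}
Put $\hH_n=\hH_n(\Lambda(V\otimes\bC^r))$, where the $r$ copies of $V$ are odd, of weights $y_f$.

\begin{prop}\label{prop:fact}
The coefficients of $(1-t_4)\Log\sum_nq^n\chi(\hH_n)$ lie in $\mathsf R$.
\end{prop}

\begin{proof}
Restriction to block diagonal matrices $B_a$ and $\theta_i$ commutes with $D$. It gives maps $\Delta:\hH_{a+b}\to\hH_a\otimes\hH_b$. These make $\hH=\bigoplus\hH_n$ a connected $\bZ/2$-graded coalgebra. It is cocommutative because the exchange of two blocks is an orthogonal transformation.

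The eigenvalues of $B_4$ make $\hH_n$ a quasi-coherent sheaf on $\Sym^n\bC$. For $a+b=n$, let $U_{a,b}\subset\Sym^a\bC\times\Sym^b\bC$ be the locus of disjoint pairs, which is \'etale over $\Sym^n\bC$. We claim that $\Delta$ induces an isomorphism from the pullback of $\hH_n$ to $U_{a,b}$ onto the restriction of $\hH_a\otimes\hH_b$.

The generalized eigenspaces of a symmetric matrix are mutually orthogonal. So after pulling back we may take $B_4$ to be block diagonal, with blocks $B_4',B_4''$, and replace $O(n)$ by $O(a)\times O(b)$. Then $\delta$ sends the off-diagonal block of $\theta_i$ to $B_4'X_i-X_iB_4''$, where $X_i$ is the off-diagonal block of $B_i$. Over $U_{a,b}$ this is an invertible linear transformation of $X_i$. Hence restriction is a quasi-isomorphism for $\delta$, and therefore for $D$ by the spectral sequence above. This proves the claim.

Let $\lL(\hH)$ be Quillen's complex \cite[Appendix~B]{Qui}: the free Lie superalgebra on the shifted augmentation ideal of $\hH$, with the differential induced by $\Delta$. Its part $\lL(\hH)_n$ of degree $n$ is a bounded complex of finitely generated modules over the ring of Lemma~\ref{lem:finite}. Its enveloping algebra is a tensor algebra, with character $(\sum q^n\chi(\hH_n))^{-1}$. The Poincar\'e-Birkhoff-Witt theorem gives
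\[
\sum_nq^n\chi(\lL(\hH)_n)=-\Log\sum_nq^n\chi(\hH_n).
\]

The pullback of $\prod_j\Sym^{n_j}\bC\to\Sym^n\bC$ to $U_{a,b}$ is a disjoint union indexed by the decompositions $n_j=a_j+b_j$ with $\sum a_j=a$. So by the claim, the coalgebra map $\Delta:\hH\to\hH\otimes\hH$ identifies $\lL(\hH)_n$ with $\lL(\hH\otimes\hH)_{a,b}$ over $U_{a,b}$. The two counits give a quasi-isomorphism $\lL(\hH\otimes\hH)\to\lL(\hH)\oplus\lL(\hH)$; this is the K\"unneth formula for the cobar construction, restricted to primitive elements. Thus the part of bidegree $(a,b)$ is acyclic when $a,b>0$.

It follows that the homology of $\lL(\hH)_n$ is supported where $B_4$ has a single eigenvalue. It is therefore finite over the ring generated by $\tr B_4$ and the $\tr B_i^k$ with $i\le3$, and the proposition follows.
\end{proof}

\subsection{The symmetrizing twist}
We use the following theorem of Kontsevich-Soibelman \cite[\S6.1, Theorem~9]{KS}. Call a series $A=\sum a_\gamma x^\gamma$ in finitely many variables, with $a_0=1$, \emph{admissible} if $(1-t)\Log A$ has coefficients in $\bZ[t^{\pm1/2}]$. Then for any symmetric integral bilinear form $b$, multiplying $a_\gamma$ by $(-t^{1/2})^{b(\gamma,\gamma)}$ preserves admissibility.

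\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $A=\Exp(\sum_jf_jq^j/(1-t))$, and let $\widetilde A$ be obtained by multiplying the coefficient of $q^n$ by $(-1)^nt^{-\binom n2}$. The coefficient of $q^n$ in $(1-t)\Log\widetilde A$ is a universal polynomial over $\bQ(t)$ in the $\psi^df_j$ with $dj\le n$. Take each $f_j$ with $j\le n$ to be a sum of $n$ independent variables. These $\psi^df_j$ are then algebraically independent. The quoted theorem, followed by the substitution $q\mapsto t^{1/2}q$, shows that the universal polynomial has coefficients in $\bQ[t^{\pm1}]$.

Apply this with $t=t_4$ to the series of Proposition~\ref{prop:fact}, and rescale $q$ by $\prod y_f^{-1/2}$. We get $P_\alpha\in\mathsf R$. So $P_\alpha$ can have poles only along divisors $t_i=\zeta$ with $i\le3$ and $\zeta$ a root of unity, and it has none along $t_4=\zeta$. By Lemma~\ref{lem:sym} it is symmetric, so it has no poles at all. Finally, expanded along a generic one-parameter subgroup of $T$, the left side of \eqref{eq:BPS} has integer coefficients, and hence so does its plethystic logarithm.
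\end{proof}

\section{Summation over Nilpotent Orbits}

\subsection{Expansions by local cohomology}\label{sec:exp}
We use the following form of non-abelian localization three times (cf.\ \cite{Tel,HL}). Let $Y$ and $F$ be representations of $G\times\bC^*$, with $G$ reductive, and let $z$ be the coordinate of $\bC^*$. We allow an auxiliary torus, which must grade the invariant functions of $z$-weight zero positively. Let $S\subset Y$ be the zero locus of the $G$-invariant functions of negative $z$-weight.

The Laurent expansion at $z=0$ of $\chi((\bC[Y]\otimes F)^G)$ is the character of $R\Gamma_S(Y,\mathcal O\otimes F)^G$. Indeed, local cohomology commutes with taking invariants. By a free resolution the statement reduces to $H^1_{(v)}(\bC[v])=v^{-1}\bC[v^{-1}]$.

In our cases $S$ is stratified by smooth subvarieties $G\times^{P}Y'$. Here $P=L\ltimes P_u$, with $L$ reductive and $P_u$ unipotent, and $Y'$ is a vector bundle over a smooth $L$-variety $Y^0$. After modifying the action of $\bC^*$ by a rational cocharacter of $G$ commuting with $L$, it fixes $Y^0$. It then has positive weights on the fibre coordinates of $Y'$, on $\mathrm{Lie}(P_u)^*$, and on the normal bundle $N$ of the stratum.

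Local cohomology along a stratum lies in degree $\rk N$ and has graded pieces $\det N\otimes\Sym^jN$. The cohomology of $P_u$ is computed by the Chevalley-Eilenberg complex. So the stratum contributes
\begin{equation}\label{eq:stratum}
\chi\Big(Y^0,\ F\cdot\Exp\big((Y^*-\mathrm{Lie}(G)^*)^{\mathrm{mov}}\big)\Big)^{L},
\end{equation}
where $\mathrm{mov}$ denotes the part of nonzero $z$-weight, and the terms of negative weight are flipped. The positivity of the weights ensures that each power of $z$ receives finitely many terms.

\subsection{Jordan types}
Let $\lambda$ be a partition of $n$ with $m_k$ parts equal to $k$. Let $U_k$ be a quadratic space of dimension $m_k$. Put
\begin{gather*}
L_\lambda=\prod_kO(U_k),\qquad \fl=\sum_k\Lambda^2U_k,\\
V_\lambda=\sum_k[k]\,U_k,\qquad [k]=\kappa^{-\frac{k-1}2}+\kappa^{-\frac{k-3}2}+\dots+\kappa^{\frac{k-1}2},\\
\pP=\sum_k\frac{1-\kappa^k}{1-\kappa}\Big(\Sym^2U_k+\sum_{l>k}\kappa^{\frac{l-k}2}U_kU_l\Big).
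\end{gather*}
Define $\gG$ like $\pP$, with $\Lambda^2U_k$ in place of $\Sym^2U_k$. Finally put
\[
\Omega_\lambda=\Exp\big((e+\kappa)\pP-(1+p+us)\gG+\fl\big).
\]
This is a power series in $t_1,t_2,t_3$ and $\kappa^{1/2}$.

\begin{prop}\label{prop:jordan}
Expanded for small $t_1,t_2,t_3$,
\[
Z_n(F)=\sum_{\lambda\vdash n}\kappa^{\sum_i\lambda_i^2}\int_{L_\lambda}F(V_\lambda)\,\Omega_\lambda .
\]
\end{prop}

\begin{proof}
Keep the four variables independent. Apply \S\ref{sec:exp}, with $Y=\fp$ and $z=\kappa$, to the coefficient of each monomial in $t_1,t_2,t_3$ in $I_n(F)$. Then $S$ is the cone of nilpotent symmetric matrices. Its $O(n)$-orbits are classified by the Jordan type $\lambda$, and the reductive part of the stabilizer is $L_\lambda$. The centered grading of the Jordan blocks is a rational cocharacter of $O(n)$. Modifying $\bC^*$ by it fixes the matrix and turns $V$ into $V_\lambda$.

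Expanding $\Sym^2$ and $\Lambda^2$ of $V_\lambda$ gives the mutually dual identities
\begin{align*}
\Sym^2V_\lambda-\kappa^{-1}\Lambda^2V_\lambda&=\pP-\kappa^{-1}\gG^*,\\
\kappa^{-1}\Sym^2V_\lambda-\Lambda^2V_\lambda&=\kappa^{-1}\pP^*-\gG .
\end{align*}
By the representation theory of $\mathfrak{sl}_2$, the conormal space of the orbit is $\kappa^{-1}\pP^*$, and the dual of the Lie algebra of the stabilizer is $\gG$. So the hypotheses of \S\ref{sec:exp} hold, and
\[
I_n(F)=\sum_\lambda\int_{L_\lambda}F(V_\lambda)\Exp\big(\kappa^{-1}\pP^*-\gG+\fl+e\pP-e\kappa^{-1}\gG^*\big),
\]
with the first term flipped. The last term contributes a Laurent polynomial. Thus the exponents of $\kappa$ are bounded below, and by Lemma~\ref{lem:molien} we may substitute $\kappa=t_1t_2t_3$.

Now flip the last term too, which turns it into $-(p+us)\gG$. Since $\rk\pP-\rk\gG=n$, the two flips together produce
\[
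(-1)^n\det\big(\kappa(\pP-\gG)\big)\cdot\kappa^{-\rk\gG}(\det\gG)^{-2}
=(-1)^n\kappa^{\sum m_k\binom{k+1}2}\cdot\kappa^{-\frac12(n^2-\sum m_kk^2)} .
\]
The determinants of the $U_k$ occur only to even powers. Multiplying by $(-1)^n\kappa^{\binom n2}$ leaves $\kappa^{\sum m_kk^2}$.
\end{proof}

With exactly eight flavors the quadratic exponent cancels. Let $V_+$ be the part of $V_\lambda$ with positive powers of $\kappa$, and let $o(\lambda)$ be the number of odd parts. Then $(\det V_+)^8=\kappa^{\sum\lambda_i^2-o(\lambda)}$. Flipping $-\sum_fy_fV_+^*$ gives
\begin{equation}\label{eq:eight}
Z_n(\Phi_8(V)F)=\sum_{\lambda\vdash n}\kappa^{o(\lambda)}\int_{L_\lambda}F(V_\lambda)\,\Omega_\lambda\,\Exp(-\bv V_+)\prod_{k\text{ odd}}\Phi_8(U_k).
\end{equation}

\subsection{Level zero}
At $u=0$ the measure $\Omega_\lambda$ is a product over $k$ of measures attached to orthogonal sheaves on $\bC^2$. For a symmetric function $F$, and $U$ the standard representation of $O(m)$, put
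\begin{align*}
\langle F\rangle_m&=\int_{O(m)}F(U)\Exp(s\Sym^2U-p\Lambda^2U),\\
\langle F\rangle(x)&=\Exp(-x/M)\sum_mx^m\langle F\rangle_m .
\end{align*}

\begin{prop}\label{prop:plane}
If $F$ is homogeneous of degree $d$, then $\langle F\rangle(x)$ is a polynomial of degree at most $d/2$, and it vanishes for odd $d$. Moreover $\langle1\rangle=1$, $\langle\Sym^2\rangle=x/M$ and $\langle\Lambda^2\rangle=0$.
\end{prop}

The proof is in \S\ref{app:plane}. Let $\bs=\int_{O(1)}\Phi_8$, a half-spin character of $\mathrm{Spin}(16)$.

\begin{prop}\label{prop:zero}
We have
\[
\Log\sZ=-\frac{q\,\bs+q^2(\Lambda^2\bv+t_1+t_2+t_3+t_4)}{\Pi\,(1-q^2)} .
\]
\end{prop}

\begin{proof}
We expand \eqref{eq:eight}, with $F=1$, to first order in $u$. Suppose first that all parts are even. By Proposition~\ref{prop:plane} we may discard terms of odd degree in some $U_k$, and multiples of $\Lambda^2U_k$. What remains in order $u$ is $u(1+p+ps+p\Lambda^2\bv)\sum_k\Sym^2U_k$. A single odd part $k$ contributes the factor $pu\,q^k\bs/M$ to leading order, and two odd parts contribute $O(u^2)$. Only integral powers of $u$ occur in $\sZ$. Hence
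\[
\Log\sZ=\frac{q^2+u\big(pq\,\bs+q^2(1+p+ps+p\Lambda^2\bv)\big)}{M(1-q^2)}+O(u^2).
\]
Since $-1/\Pi=pu/\big(M(1-u)(1-pu)\big)$, the claimed formula has the same expansion. So $\Pi$ times the difference is $O(u)$. By Theorem~\ref{thm:int}, its coefficients are Laurent polynomials invariant under $u\mapsto1/(pu)$. They must vanish.
\end{proof}

At level zero $\alpha^2=w\cdot w$, where $w_f=k_f-n/2$ for $f\le8$. The nonzero weights of $\bs+\Lambda^2\bv$ are the $240$ roots of $E_8$, and the zero weight has multiplicity $8$. So Proposition~\ref{prop:zero} is the case $k_9=0$ of the main theorem.

\section{Framing along a Plane}

The insertion $V_\lambda$ contains $\kappa^{-(k-1)/2}U_k$, so no fixed number of terms of \eqref{eq:eight} determines $\sG$. In this section we find a multiple of $\bv+\Pi\sG$ which is regular at $u=0$.

\subsection{The framed complex}
Adjoin to $\kK_n$ two even vectors $J_1,J_2\in V$ of weights $\mu_1=\mu$ and $\mu_2=p/\mu$, and two odd vectors $\eta_1,\eta_2\in V$ of weights $t_4\mu_1$ and $t_4\mu_2$. Put $\delta J_j=0$ and $\delta\eta_j=B_4J_j$, and add to $\omega$ the element
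\[
J_2^{\mathsf T}\theta_3J_1+\eta_1^{\mathsf T}B_3J_2-\eta_2^{\mathsf T}B_3J_1 .
\]
It is $\delta$-closed and of trivial weight, so we again get an equivariant differential. This is the ADHM model for $\mathrm{Sp}(1)$ instantons with an antisymmetric hypermultiplet \cite{HKKP}.

The homology is supported where $B_3$ and $B_4$ commute with all $B_a$ and annihilate $J_1,J_2$. The invariant functions are generated by traces of words $w(B)$ and by the $J_i^{\mathsf T}w(B)J_j$. As in Lemma~\ref{lem:finite}, the invariant homology is finite over the ring generated by $\tr B_3^k$, $\tr B_4^k$ and the invariants of $(B_1,B_2,J_1,J_2)$.

Let $Z_n^\fr$ be its character, with insertion $\Phi_8(V)$, multiplied by $(-1)^nt_4^{-\binom n2-n}$. Put $\sZ^\fr=\sum q^nZ_n^\fr$. The finite generation just noted gives
\begin{equation}\label{eq:denom}
Z_n^\fr=\frac{\text{a Laurent polynomial}}{d_1(t_1,t_2,u)\;d_2(t_1,t_2,\mu)}
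\end{equation}
for Laurent polynomials $d_1,d_2$. In particular, no factor of the denominator involves both $u$ and $\mu$.

The proof of Lemma~\ref{lem:molien} applies to the framed complex. The insertion is
\begin{equation}\label{eq:frins}
\Phi_8(V)\cdot t_4^{-n}\Exp\big((1-t_4)(\mu_1+\mu_2)V\big),
\end{equation}
and $w$ is now a monomial in $t_1,t_2,t_3,\mu_1,\mu_2$.

\subsection{The limit $u\to0$}

\begin{prop}\label{prop:bound}
The coefficient of each power of $q$ in
\[
\sZ^\fr\cdot\Exp\Big(-\frac{q^2}{uM(1-q^2)}\Big)
\]
is regular at $u=0$.
\end{prop}

\begin{proof}
We have $(1-t_4)V_\lambda=W-\kappa^{-1}W^*$, where $W=\sum_k\kappa^{(k-1)/2}U_k$. The negative powers of $\kappa$ thus contribute a Laurent polynomial to \eqref{eq:frins}. So the proof of Proposition~\ref{prop:jordan} applies, with $\mu_1,\mu_2$ as further small variables. Let $\ell$ be the number of parts of $\lambda$. Flip $-(\mu_1+\mu_2)\kappa^{-1}W^*$ and use $(\det W)^2=\kappa^{n-\ell}$. We find that $Z_n^\fr$ is given by \eqref{eq:eight} with
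\[
F(V_\lambda)=u^{-\ell}\Exp\big((1-u)(\mu_1+\mu_2)W\big).
\]
An odd part $k$ now has the weight $q^k\kappa/u=pq^k$, and an even part has the weight $x_k=q^k/u$.

Fix the odd parts, and separate from $\Omega_\lambda$ the factors $\Exp(s\Sym^2U_k-p\Lambda^2U_k)$ with $k$ even. The other terms under $\Exp$ which involve an even $k$ are of two kinds.
\begin{enumerate}
\item Multiples of $\Sym^2U_k$, of $\Lambda^2U_k$, or of $U_kU_l$ with $l\neq k$ even. These are divisible by $u$.
\item Terms linear in the even spaces, coming from $U_kU_l$ with $l$ odd, from $V_+$, or from $W$. These are divisible by $u^{1/2}$.
\end{enumerate}
So the rest of the integrand is a series of products $\prod_{k\text{ even}}F_k(U_k)$ of homogeneous symmetric functions. The coefficient of such a product is independent of the dimensions of the even spaces, and is divisible by $u^{\frac12\sum\deg F_k}$.

Integrate over the even spaces and sum over their dimensions. The product becomes
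\[
\Exp\Big(\sum_{k\text{ even}}x_k/M\Big)\prod_{k\text{ even}}\langle F_k\rangle(x_k).
\]
The first factor is the one removed in the statement. By Proposition~\ref{prop:plane}, the second has a pole of order at most $\frac12\sum\deg F_k$ at $u=0$. Hence no negative power of $u$ remains.
\end{proof}

\subsection{The limit $\mu\to0$}
Let $\Hilb^k$ be the Hilbert scheme of $k$ points on $\bC^2$, whose coordinates have weights $t_1,t_2$. Let $\tT$ be its tautological bundle and $\Omega$ its cotangent bundle. For a tautological class $E$ put
\[
\sH(E)=\sum_k(q^2/t_4)^k\,\chi(\Hilb^k,\Lambda_{-t_4}\Omega\otimes E),\qquad
\sA=\frac{\sH(1-M^*\tT^*)}{\sH(1)} .
\]

\begin{prop}\label{prop:hilb}
We have
\[
\sA=\frac{(t_3q^2;q^2)\,(t_4q^2;q^2)}{(t_1^{-1}q^2;q^2)\,(t_2^{-1}q^2;q^2)} .
\]
\end{prop}

This is a consequence of \cite{CNO}; see \S\ref{app:hilb}.

\begin{prop}\label{prop:mu}
As $\mu\to0$,
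\[
\sZ^\fr=\sZ\cdot\sH(1)\cdot\big(1+\rho\mu+O(\mu^2)\big),\qquad
\rho=\frac{\sA\cdot(\bv+\Pi\sG)-\bv}{M}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the strata.}
Keep the four $t_a$ independent, and apply \S\ref{sec:exp} with $Y=\fp^4\times V^2$ and $z=\mu$. The odd variables are included in $F$. The locus $S$ is defined by $J_2^{\mathsf T}w(B)J_2=0$ for all words $w$. This says that the subspace $L$ generated by $J_2$ under the $B_a$ is isotropic. Stratify $S$ by $k=\dim L$, and write
\[
V=L+V'+L^*,\qquad n'=\rk V'=n-2k .
\]
The group $P$ is the stabilizer of $L$. The variety $Y'$ consists of the data for which the $B_a$ preserve $L$ and $J_2$ generates it. In the modified action $L$ has degree $-1$ in $\mu$, and the positivity conditions of \S\ref{sec:exp} hold. The quotient of $Y^0$ by the Levi subgroup is $\nN_k'\times[(\Sym^2V')^4/O(n')]$. Here $\nN_k'$ is the smooth variety of four endomorphisms $B_a$ of $L$, a cyclic vector $J_2\in L$ and a covector $J_1\in L^*$, modulo $GL(L)$.

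By \eqref{eq:stratum}, the coefficient of each power of $\mu$ is a finite sum of products of a Laurent polynomial, an integral $I_{n'}$, and an Euler characteristic on $\nN'_k$. The last one has the form $\chi(\nN_k',K\otimes E)$, where $E$ is tautological and
\[
K=\Exp\big(-t_4(eLL^*+\mu_2L^*+\mu_1L)\big)
\]
is the exterior algebra on the odd variables of degree zero in $\mu$.

\emph{Step 2: reduction to the Hilbert scheme.}
The class $K$ is that of the Koszul complex of the equations $[B_4,B_i]=0$, $B_4J_2=0$ and $J_1B_4=0$. As $J_2$ is cyclic, they define the smooth subscheme $\nN_k=\{B_4=0\}$. Its cotangent bundle has class $(e-1)LL^*+\mu_2L^*+\mu_1L$. The excess intersection formula gives
\[
\chi(\nN_k',K\otimes E)=\chi(\nN_k,\Lambda_{-t_4}\Omega_{\nN_k}\otimes E).
\]
This is a polynomial in $t_4$ whose coefficients are rational in $t_1,t_2,t_3$. So every factor may now be restricted to $T$.

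On $T$, the class $\Lambda_{-t_4}\Omega_{\nN_k}$ is that of the complex $(\Omega^\bullet_{\nN_k},d\varphi\wedge)$, where
\[
\varphi=\tr B_3([B_1,B_2]+J_2J_1)
\]
has weight $t_1t_2t_3$. On the critical scheme, $B_3$ commutes with $B_1,B_2$ and kills $J_2$, so $B_3=0$. The remaining equation is $[B_1,B_2]+J_2J_1=0$, which defines the smooth scheme $\Hilb^k$ \cite{Nak}. On it $L=\mu_2\tT$. The conormal bundle has class $(t_3+p)LL^*$, rank $2k^2$ and determinant $t_4^{-k^2}$. The homology sheaves of the complex are the $\Omega^j_{\Hilb^k}$ tensored with this determinant, in degrees $j+2k^2$. Therefore
\begin{equation}\label{eq:red}
\chi(\nN_k',K\otimes E)\big|_T=t_4^{k^2}\chi(\Hilb^k,\Lambda_{-t_4}\Omega\otimes E).
\end{equation}

\emph{Step 3: the moving part.}
We list the terms of negative degree in $\mu$, including those of the odd variables and the flavors, with the monomials on $T$ produced by flipping them:
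\[
\begin{array}{l|l}
(e+t_4-1-t_4e)LV' & t_4^{2kn'}\\[2pt]
(e+t_4)\Sym^2L-(1+t_4e)\Lambda^2L\ & t_4^{k(k-1)}(\det L)^{-8}\\[2pt]
(1-t_4)\mu_2(V'+L) & t_4^{n'+k}\\[2pt]
-\sum_fy_fL & (\det L)^8\prod_fy_f^k .
\end{array}
\]
Multiply these by $t_4^{k^2}$ from \eqref{eq:red} and by the normalization $(-1)^nt_4^{-\binom n2-n}\prod y_f^{-n/2}$. The result is
\[
t_4^{-k}\cdot(-1)^{n'}t_4^{-\binom{n'}2}\prod_fy_f^{-n'/2}.
\]
Hence the expansion of $\sZ^\fr$ begins with the constant term $\sZ\cdot\sH(1)$.

The sum of $e+t_4-1-t_4e$ and its dual is $-\Pi$. So after flipping, the terms of degree one in $\mu$ are
\[
(1-t_3)(1-t_4)\mu V'-(\bv+\Pi V')L^*
=\frac\mu M\Big((1-M^*\tT^*)(\bv+\Pi V')-\bv\Big).
\]
Summing over $k$ and $n'$ gives the formula for $\rho$.
\end{proof}

\section{The Basic Representation and the E-string}

\subsection{Rigidity}
Put
\[
\sC=(\bv+\Pi\sG)\prod_{a=1}^4(t_aq^2;q^2).
\]
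Consider \eqref{eq:BPS} with $r=9$, and replace $q$ by $qy_9^{1/2}$. The left side becomes $\sZ\,(1-y_9\sG+O(y_9^2))$. Hence
\begin{equation}\label{eq:levelone}
\Pi\sG=\sum_{\alpha:\,k_9=1}P_\alpha\,q^ny^w,\qquad w_f=k_f-n/2\quad(f\le8).
\end{equation}

\begin{prop}\label{prop:rigid}
The series $\sC$ does not depend on $t_1,\dots,t_4$.
\end{prop}

\begin{proof}
By \eqref{eq:levelone} and Theorem~\ref{thm:int}, the coefficients of $\sC$ are symmetric Laurent polynomials on $T$.

The coefficients of the series in Proposition~\ref{prop:bound} have the form \eqref{eq:denom}. We may take $d_1$ to be a unit at $u=0$. Regularity at $u=0$ then means that the numerator is a polynomial in $u$. It follows that every coefficient of the expansion in $\mu$ is regular at $u=0$. The coefficient of $\mu^0$ is $1+O(q)$, and by Proposition~\ref{prop:mu} the ratio of the coefficients of $\mu^1$ and $\mu^0$ is $\rho$. So $\rho$ is regular at $u=0$, and so is $\sA\cdot(\bv+\Pi\sG)$.

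By Proposition~\ref{prop:hilb}, the latter differs from $\sC$ by a factor depending only on $t_1,t_2,q$. Hence the coefficients of $\sC$ are polynomials in $u$. They are invariant under $u\mapsto1/(pu)$, so they do not depend on $u$. By symmetry they are invariant under every coroot subgroup of $T\subset SL_4$, and these subgroups generate $T$.
\end{proof}

\subsection{A long Jordan block}

\begin{thm}\label{thm:main}
We have
\[
\sC=\frac{1}{(q^2;q^2)^8}\sum_{w\in\Gamma+\varepsilon_1}q^{\,w\cdot w-1}y^w .
\]
Equivalently, \eqref{eq:main} holds. For $k_9=1$, the invariant $P_\alpha$ is the coefficient of $x^{1-\alpha^2/2}$ in \eqref{eq:c}.
\end{thm}

\begin{proof}
We work with power series in $t_1,t_2,t_3,\kappa^{1/2}$, in the adic topology, and substitute $q=\kappa^{1/2}\xi$. A series in $\xi$ whose coefficients tend to zero can be evaluated at $\xi=1$. This applies to $\sZ$ by \eqref{eq:eight}, and to $\sC$ by Proposition~\ref{prop:rigid}. The value $\sZ|_{\xi=1}$ is a unit.

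Write $\sZ\sG=\sum_nz_n\xi^n$, and compute $z_n$ from \eqref{eq:eight} with $F(V_\lambda)=\sum_k[k]U_k$. The term $[k]U_k$ comes with the factor
\[
\kappa^{n/2}[k]=\kappa^{(n-k)/2}\cdot\kappa^{1/2}\,\frac{1-\kappa^k}{1-\kappa}.
\]
So to any fixed order, only partitions $\lambda=(k)\cup\lambda'$ with $|\lambda'|$ bounded contribute. Fix $\lambda'$ and let $k\to\infty$. Then $m_k=1$, and $O(U_k)$ consists of the two signs $\epsilon$. The terms $U_kU_l$ in $\pP$ and $\gG$ tend to zero. The part $k$ contributes $1/(1-\kappa)$ to the limit of $\pP$ and nothing to that of $\gG$. Thus it decouples from $\lambda'$, and the sum over $\lambda'$ rebuilds $\sZ|_{\xi=1}$.

It follows that $z_n$ has a limit along even $n$ and a limit along odd $n$. Their sum is $\Xi\cdot\sZ|_{\xi=1}$, where
\[
\Xi=\frac{\kappa^{1/2}}{1-\kappa}\cdot\frac{1}{(\kappa;\kappa)\prod_{i\le3}(t_i;\kappa)}\cdot\frac12\sum_{\epsilon=\pm1}\epsilon\,(\Xi_\epsilon^{\mathrm{even}}+\Xi_\epsilon^{\mathrm{odd}}).
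\]
The two terms come from even and odd $k$:
\begin{align*}
\Xi_\epsilon^{\mathrm{even}}&=\prod_f(\epsilon y_f\kappa^{1/2};\kappa)\,(\epsilon y_f^{-1}\kappa^{1/2};\kappa),\\
\Xi_\epsilon^{\mathrm{odd}}&=\kappa\prod_fy_f^{-1/2}(\epsilon y_f;\kappa)\,(\epsilon y_f^{-1}\kappa;\kappa).
\end{align*}
By the Jacobi triple product, each equals $(\kappa;\kappa)^{-8}\sum_w(-\epsilon)^{\sum w_f}\kappa^{w\cdot w/2}y^w$, summed over $\bZ^8$ and $(\bZ+\frac12)^8$ respectively. The average over $\epsilon$ selects the vectors with odd coordinate sum, with sign $-1$. Since $\Pi=-\kappa^{-1}(1-\kappa)\prod_{i\le3}(1-t_i)$, we get
\begin{equation}\label{eq:Xi}
\Pi\,\Xi\cdot(\kappa;\kappa)\prod_{i\le3}(t_i\kappa;\kappa)
=\frac{1}{(\kappa;\kappa)^8}\sum_{w\in\Gamma+\varepsilon_1}\kappa^{(w\cdot w-1)/2}y^w .
\end{equation}

On the other hand $t_4q^2=\xi^2$, so the definition of $\sC$ reads
\[
\sC\,\sZ=(1-\xi^2)(\bv\sZ+\Pi\,\sZ\sG)\cdot(t_4q^4;q^2)\prod_{i\le3}(t_iq^2;q^2).
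\]
The coefficients of $(1-\xi^2)\sZ\sG$ tend to zero, and its value at $\xi=1$ is the sum of the two limits of $z_n$. Evaluating at $\xi=1$, we see that $\sC|_{q=\kappa^{1/2}}$ is the left side of \eqref{eq:Xi}. As $\sC$ depends only on $q$ and $y$, this determines it.

For $k_9=1$ we have $\alpha^2=w\cdot w-n+1$, that is, $n=w\cdot w-1+2(1-\alpha^2/2)$. The condition that $\sum k_f$ is even says that $w\in\Gamma+\varepsilon_1$. The last assertion now follows from \eqref{eq:levelone}.
\end{proof}

\subsection{One E-string}
With eight flavors, $\mathrm{Sp}(1)$ instantons are expected to compute the elliptic genera of E-strings, with $\mu$ counting strings \cite{HKKP,KKLPV}. The coefficient of $\mu$ is the sum of the perturbative term $\bv/M$ and the instanton term $\rho$. Propositions~\ref{prop:hilb} and~\ref{prop:mu} and Theorem~\ref{thm:main} determine it.

\begin{cor}\label{cor:E}
To all orders in the instanton parameter $q$,
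\[
\frac{\bv}{M}+\rho=\frac{\sum_{w\in\Gamma+\varepsilon_1}q^{\,w\cdot w-1}y^w}{(q^2;q^2)^8\,\prod_{i=1,2}(t_i;q^2)\,(t_i^{-1}q^2;q^2)} .
\]
\end{cor}

Up to a monomial factor, the right side is $\Theta_{E_8}/\big(\eta^6\,\theta_1(t_1)\,\theta_1(t_2)\big)$, with nome $q^2$ and the Wilson line shift $y_1\mapsto q^2y_1$. This is the elliptic genus of one E-string.

\subsection{Higher levels}
The main theorem shows that at levels zero and one, $P_\alpha$ depends only on $\alpha^2$. In particular it takes equal values on vectors with $n\geq1$ that are conjugate under the affine Weyl group of $E_8$. We leave open whether this persists.

\begin{question}\label{q:W}
Let $r$ be arbitrary. Is $P_\alpha$ supported on the roots of $E_{r+1}$, and equal on roots that are conjugate under its Weyl group?
\end{question}

The essential reflection is the one in $(1;0)$. It replaces $n$ by $\frac12\sum k_f-n$, so it would give a functional equation under $q\mapsto q^{-1}$ for all tautological insertions.

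\appendix

\section{Two Computations on the Plane}

\subsection{Orthogonal sheaves on $\bC^2$}\label{app:plane}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
The scheme of commuting pairs of symmetric $m\times m$ matrices is a reduced and irreducible complete intersection \cite{BPV,Pan}. So $\langle1\rangle_m$ is the character of its ring of invariants. Restriction to diagonal pairs embeds this ring in $\Sym^m\bC[x_1,x_2]$. The map is onto because power sums generate. This proves $\langle1\rangle=1$. The vanishing in odd degree comes from $-1\in O(m)$.

For the rest we derive a recursion. We write $U\oplus c$ for the result of adjoining an eigenvalue $c$. Let $H$ be a virtual character of $O(m)$, and put
\[
\phi(\mu)=\int_{O(m)}\Exp(\mu U)\,H .
\]
The harmonic polynomials form the representation induced from the trivial representation of $O(m-1)$. Hence $(1-\mu^2)\phi$ is a polynomial, and its value at $\mu=\epsilon=\pm1$ is $\int_{O(m-1)}H(U\oplus\epsilon)$. This determines the difference between the expansions of $\phi$ at $0$ and at $\infty$. The expansion at $\infty$ is given by \S\ref{sec:exp} with $z=\mu^{-1}$; the strata are the origin and the orbit of nonzero isotropic vectors. We obtain the identity of bilateral series
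\begin{align*}
\int_{O(m)}\Exp(\mu U)H
&=\frac12\sum_{\epsilon=\pm1}\sum_{j\in\bZ}(\epsilon\mu)^j\int_{O(m-1)}H(U\oplus\epsilon)\\
&\quad+(-\mu)^{-m}\int_{O(m)}\det U\cdot\Exp(U/\mu)\,H\\
&\quad+\frac1{1-\mu^2}\int_{O(m-2)}\Exp(-U/\mu)\,H(U\oplus\mu\oplus\mu^{-1}).
\end{align*}
Here $1/(1-\mu^2)$ is expanded in $\mu^{-1}$, and terms with groups of negative size are absent.

Apply this, coefficientwise in $t_1,t_2$, to
\[
H=F(U)\Exp\big(s\Sym^2U-p\Lambda^2U+(p-s)\mu U\big).
\]
After cancellation it becomes
\begin{align*}
\langle F\Exp(\mu MU)\rangle_m
&=\frac1{2(1-p)}\sum_{\epsilon,\,j}(\epsilon\mu)^j\langle F(U\oplus\epsilon)\rangle_{m-1}+\beta(\mu)\\
&\quad+\frac{\langle F(U\oplus\mu\oplus\mu^{-1})\Exp(-MU/\mu)\rangle_{m-2}}{(1-\mu^2)(1-p\mu^2)(1-t_1\mu^{-2})(1-t_2\mu^{-2})},
\end{align*}
where
\[
\beta(\mu)=(-\mu)^{-m}\big\langle\det U\cdot F\cdot\Exp\big((\mu^{-1}+p\mu-s\mu)U\big)\big\rangle_m .
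\]
For small $t_1,t_2$ the series $\beta$ converges on $1<|\mu|<|p|^{-1}$. Flipping $-s\mu U$ shows that $\beta(\mu)=\beta(1/(p\mu))$. So for $k\geq1$ the constant term of $(\mu^{-k}-p^k\mu^k)\beta(\mu)$ is zero.

Multiply the identity by $\mu^{-k}-p^k\mu^k$, take constant terms, and sum over $m$. With $h_k$ the complete symmetric function, we get
\begin{equation}\label{eq:DS}
\langle F\,h_k[MU]\rangle=\frac{x\,(1-p^k)}{2(1-p)}\sum_{\epsilon=\pm1}\epsilon^k\langle F(U\oplus\epsilon)\rangle+x^2\langle F'\rangle
\end{equation}
for a symmetric function $F'$ that does not depend on $m$.

Put $d=\deg F+k$. The function $\sum\epsilon^kF(U\oplus\epsilon)$ has degree at most $d-2$; for $k=1$ this is because its top terms cancel. The series
\[
\frac{\mu^{-k}-p^k\mu^k}{(1-\mu^2)(1-p\mu^2)}
\]
has degree $k-4$ in $\mu$. A term of degree $d'$ in $U$ of $F(U\oplus\mu\oplus\mu^{-1})\Exp(-MU/\mu)$ has degree at most $\deg F-d'$ in $\mu$. Hence $\deg F'\le d-4$. The $h_k[MU]$ generate the ring of symmetric functions over $\bQ[[t_1,t_2]]$, so the degree bound follows from \eqref{eq:DS} by induction.

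Finally, the cases $(F,k)=(h_1,1)$ and $(1,2)$ of \eqref{eq:DS} read
\[
M\langle\Sym^2+\Lambda^2\rangle=x,\qquad
h_2[M]\langle\Sym^2\rangle+e_2[M]\langle\Lambda^2\rangle=(1+p)x .
\]
Since $h_2[M]=(1+p)M$ and $e_2[M]=-sM$, these give the two stated values.
\end{proof}

\subsection{The Hilbert scheme integral}\label{app:hilb}
The fixed points of $\Hilb^k$ are the partitions $\lambda$ of $k$. The fibre $\tT_\lambda$ is the sum of the monomials $t_1^it_2^j$ in the diagram. The weights of $\Omega$ are $t_1^{a+1}t_2^{-l}$ and $t_1^{-a}t_2^{l+1}$, where $a,l$ are the arm and leg of a box. Put $x=q^2$. Localization gives
\[
\sH(E)=\sum_\lambda x^{|\lambda|}\,c_\lambda\,E_\lambda,\qquad
c_\lambda=t_4^{-|\lambda|}\prod_{w}\frac{1-t_4w}{1-w},
\]
with $w$ running over these weights.

Let $\tau_b$ be the operator $F[X]\mapsto F[X+b]$ on symmetric functions. We use two facts about the basis of modified Macdonald polynomials $\widetilde H_\lambda[X;t_1,t_2]$.
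\begin{enumerate}
\item The constant term in $z$ of $\Exp(zX)\,\tau_{-M^*/z}$ is diagonal, with eigenvalues $1-M^*\tT_\lambda^*$ \cite{GHT}.
\item For $a=(1-t_4)/M$ and $b=t_4^{-1}-p$, the diagonal entries of $\Exp(aX)\,\tau_b$ are the $c_\lambda$. This is the vertex operator formula of Carlsson-Nekrasov-Okounkov \cite{CNO}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:hilb}]
The product of the two operators is
\[
\Exp(-aM^*/z)\,\Exp((z+a)X)\,\tau_{b-M^*/z}.
\]
Apply the standard trace formula
\[
\tr\big(x^{\deg}\Exp(aX)\,\tau_b\big)=\Exp\Big(\frac{x(1+ab)}{1-x}\Big),
\]
valid for arbitrary $a$ and $b$, to the numerator and denominator of $\sA$. With $\zeta=pz$ this gives
\[
\sA=\Exp\Big(-\frac{xM^*}{1-x}\Big)\cdot[\zeta^0]\,\frac{(x\zeta;x)\,(1/\zeta;x)}{(xt_3\zeta;x)\,(t_4/\zeta;x)} .
\]
By Ramanujan's ${}_1\psi_1$ summation, the constant term equals
\[
\frac{(xt_3;x)\,(xt_4;x)}{(x;x)\,(xt_3t_4;x)} .
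\]
Since $M^*=1-t_1^{-1}-t_2^{-1}+t_3t_4$, the proposition follows.
\end{proof}

\end{document}
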